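\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cP}{\mathcal P}
\begin{document}
\title{Polaronic Heat Capacity of the Anderson - Hasegawa Model on an Infinite Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The free energy of a carrier in the quantum double-exchange model with superexchange and Holstein phonons is determined on the full lattice, by upper and lower bounds that coincide as temperature, superexchange and field become small. The result holds for every dimension, core spin, Hund coupling and strength of the electron-phonon coupling. In a three-dimensional paramagnet the locally averaged heat capacity of the carrier grows as $T^{-3/5}$, and phonons enter only through the polaron mass. For a rigid lattice the equation of state at small positive density is also obtained. It proves that the phase-separated state is asymptotically optimal and gives a universal step in the heat capacity.
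\end{abstract}
\maketitle

Double exchange (DE), introduced by Zener \cite{zen} and worked out for a pair of ions by Anderson and Hasegawa (AH) \cite{and}, ties the motion of a carrier to the alignment of the core spins. Hund's coupling $J_H$ locks the carrier spin to the core spin on its site, so the full hopping amplitude $t$ is available only in a ferromagnetic background. Temperature and an antiferromagnetic superexchange $J$ oppose this alignment, while lattice polaron formation reduces the kinetic energy that drives it.

Treatments that keep both spins and phonons quantum mechanical without approximation have concentrated on very small clusters. Capone and Ciuchi \cite{capo} obtained the phase diagram of the two-site model. Mitra, Sreeram and Dattagupta \cite{msd} computed its heat capacity at large $J_H$ from a second-order cumulant expansion, and found the lattice contribution to dominate. Holstein clusters of two and four sites, without core spins, were later diagonalized at finite temperature \cite{das}. A finite cluster has a discrete spectrum, however. Its heat capacity is exponentially small as $T\to0$ and cannot fix a low-temperature power law.

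On a large lattice the carrier is expected to polarize a droplet of core spins, called a ferron or fluctuon \cite{deg,nag,kriv}. At positive density the droplets are expected to merge into a ferromagnetic phase \cite{yun,kkm,per}. The standard formulas for these states \cite{kriv,kkm,per} rest on trial states, which bound the free energy only from above. Droplets in the related $t$-$J$ and $t$ models have been examined numerically \cite{white,xiao}. Rigorous results are available for classical backgrounds, namely for a particle among static traps \cite{dv} and for segregation in the Falicov-Kimball model \cite{flu}. We know of no matching lower bound for the quantum DE model, in which the Hund terms on different sites do not commute and the background is dynamical.

In this Report we prove such bounds. Theorem 1 gives the asymptotically exact free energy of one carrier for the lattice version of the model of Ref.~\cite{msd}, with no expansion in $1/S$, $1/J_H$ or the electron-phonon coupling. Theorem 2 does the same at positive density for a rigid lattice. The heat capacity follows from both. The main new step is an operator inequality that replaces the Hund terms by commuting functions of block spins.

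We start from a periodic cube $\Lambda\subset\mathbb Z^d$, $d\ge1$, and the Hamiltonian
\begin{eqnarray}
H&=&-t\sum_{\langle xy\rangle,\tau}(c^\dagger_{x\tau}c_{y\tau}+h.c.)
-J_H\sum_x\vec S_x\cdot\vec\sigma_x+\Big(2dt+\frac{J_HS}{2}\Big)\sum_x\hat n_x+H_s(\Lambda)\nonumber\\
&&+\,\omega_0\sum_y b_y^\dagger b_y+\omega_0\sum_{x,y}g_{y-x}\,\hat n_x(b_y+b_y^\dagger),
\label{ham}
\end{eqnarray}
where, for any set of sites $X$,
\begin{equation}
H_s(X)=J\sum_{\langle xy\rangle\subset X}(\vec S_x\cdot\vec S_y-S^2)+h\sum_{x\in X}(S-S_x^z).
\end{equation}
Here $\vec S_x$ is a quantum spin $S\ge\frac12$ and $\vec\sigma_x$ is the itinerant spin $\frac12$. We take $t,J_H,\omega_0>0$ and $h\ge0$. The couplings $g_y\ge0$ have finite range and cubic symmetry, and may have any size. They include on-site and intersite couplings as in Ref.~\cite{msd}. The constants in Eq.~(\ref{ham}) only fix the zero of energy. We set $k_B=1$, $\beta=1/T$, and write $Z_N$ for the partition function with $N$ carriers.

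The undoped magnet enters through one function,
\begin{equation}
p(T,J,h)=\lim_{X\uparrow\mathbb Z^d}\frac{T}{|X|}\ln Z_s(X),\qquad Z_s(X)=\Tr e^{-\beta H_s(X)},
\end{equation}
the limit being taken along cubes. This is the exact free energy per site needed to saturate the quantum Heisenberg magnet. Jensen's inequality gives $p\ge T\ln(2S+1)+dJS^2-hS$, with equality at $J=h=0$. We consider the regime
\begin{equation}
\epsilon\equiv T+|J|+h\to0,\qquad p\ge a\epsilon,
\label{regime}
\end{equation}
with any fixed $a>0$. The second condition says that the undoped magnet is not already saturated. For $h=0$ and $J\ge0$ it holds, with a suitable $a$, at every value of $T/J$.

The parameters $d,S,t,\omega_0,g,a$ and a positive lower bound on $J_H$ are held fixed. The positive constants $c$, $C$ and those implied by $O(\cdot)$ depend only on them, and $\epsilon$ is always assumed small enough. We use the scales
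\begin{equation}
R=\epsilon^{-1/(d+2)},\quad \delta=R^{-1/(d+9)},\quad \ell=\lceil\delta^{-d-5}\rceil,\quad
u=\delta^{-5}R^{-2},\quad K=u\delta^2/4 .
\end{equation}
The length $R$ will be the size of the droplet and $\delta$ the relative error. A \emph{block} $B$ is a cube of side $\ell$, with $n=\ell^d$ sites. Note that $\epsilon R^d=R^{-2}$, $\ell\le2\delta^4R$ and $n\ge\delta^{-6}$. Removing one exchange bond changes any free energy by at most $C\epsilon$. Tiling a large cube by blocks therefore gives
\begin{equation}
T\ln Z_s(B)=n\,[\,p+O(\epsilon/\ell)\,],\qquad p\le C\epsilon .
\label{block}
\end{equation}

We treat the Hund coupling first. For one carrier at position $x$, the first three terms of Eq.~(\ref{ham}) equal $-t\Delta+UQ$. Here $\Delta$ is the lattice Laplacian, $U=J_H(2S+1)/2$, and $Q$ acts as
\begin{equation}
Q_x=\frac{S-2\vec\sigma\cdot\vec S_x}{2S+1},
\end{equation}
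the projector on total spin $S-\frac12$. The AH limit $J_H=\infty$ is the restriction to $Q=0$. It is included below, because the restriction can only raise free energies and all our trial states obey it.

Let $\vec S_B=\sum_{x\in B}\vec S_x$ have spin quantum number $j_B$. Define $\bar Q$ to act, when the carrier is in $B$, as
\begin{equation}
\bar Q_B=\frac1n\sum_{x\in B}Q_x=\frac{S-2\vec\sigma\cdot\vec S_B/n}{2S+1}.
\label{qbar}
\end{equation}
We call $B$ \emph{polarized} if $j_B\ge(1-\delta^2)nS$, and denote by $\cP$ the set of sites in polarized blocks. The $j_B$ commute with each other, with $\bar Q$ and with every $H_s(B)$.

\medskip\noindent{\bf Lemma 1.} {\it (i) On states with the carrier in a union of disjoint blocks, $\bar Q\le2Q+\ell^2(-\Delta)$ as quadratic forms. Hence, for any fixed $c>0$ and small $\epsilon$,
\begin{equation}
c\delta(-\Delta)+UQ\ge u\bar Q .
\label{key}
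\end{equation}
(ii) On an unpolarized block, $u\bar Q_B\ge K$.

\noindent(iii) The polarized subspace of a block has dimension at most $e^{C\delta n}$, and on it $H_s(B)\ge-C\delta\epsilon n$.}

\smallskip\noindent{\it Proof.} (i) Let $\Pi$ average the wave function over the carrier position in each block, and let $\Pi'=1-\Pi$. The Neumann gap of a block is $2-2\cos(\pi/\ell)\ge4/\ell^2$, so $\Pi'\le\ell^2(-\Delta)/4$. We have $\Pi Q\Pi=\Pi\bar Q\Pi$, $[\bar Q,\Pi]=0$ and $0\le\bar Q\le1$. Therefore
\[
\langle\Psi,\bar Q\Psi\rangle\le\|Q\Pi\Psi\|^2+\|\Pi'\Psi\|^2\le2\|Q\Psi\|^2+3\|\Pi'\Psi\|^2 .
\]
Equation (\ref{key}) follows because $u\to0$ and $u\ell^2\le4\delta^3$.

(ii) Since $2\vec\sigma\cdot\vec S_B\le j_B$, we have $\bar Q_B\ge\delta^2S/(2S+1)\ge\delta^2/4$.

(iii) The highest-weight vector of a polarized multiplet has $\sum_x(S-S^z_x)\le\nu$, where $\nu=\lfloor\delta^2nS\rfloor$. The dimension is thus at most $(2nS+1)\binom{n+\nu}{\nu}$. Its logarithm is at most $C\ln n+Cn\delta^2\ln(1/\delta)\le C\delta n$. The operator $S^2-\vec S_x\cdot\vec S_y$ is nonnegative, has norm $S(2S+1)$, and annihilates the state with both spins up. Hence
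\[
0\le S^2-\vec S_x\cdot\vec S_y\le S(2S+1)\,[(S-S_x^z)+(S-S_y^z)].
\]
The exchange energy is therefore at least $-C|J|\nu$ on these highest-weight vectors, and by rotation invariance on the whole polarized subspace. The field term is nonnegative. $\square$

\medskip
We next include the phonons. Let $H_c$ be the sum of $-t\Delta$ and the second line of Eq.~(\ref{ham}), for one carrier on $\mathbb Z^d$. This is the ordinary Holstein polaron, without spins. The Lee-Low-Pines transformation \cite{llp} translates the phonons by $-x$ when the carrier is at $x$. After a Fourier transform in $x$ it turns $H_c$ into the family
\begin{equation}
H(k)=t\sum_{\alpha=1}^d(2-e^{ik_\alpha}\mathcal T_\alpha-e^{-ik_\alpha}\mathcal T_\alpha^\dagger)
+\omega_0N_b+\omega_0\sum_yg_y(b_y+b_y^\dagger),
\end{equation}
with $k\in[-\pi,\pi]^d$. Here $\mathcal T_\alpha$ shifts all phonons by one site and $N_b$ counts them. Let $E(k)$ be the bottom of the spectrum of $H(k)$, and let $E_0=E(0)$. The next lemma is of a standard kind \cite{low}. We prove it because we need it in this precise form.

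\medskip\noindent{\bf Lemma 2.} {\it $E_0$ is a simple isolated eigenvalue of $H(0)$. There is $D>0$ such that $E(k)=E_0+Dk^2+O(k^4)$, and $E(k)-E_0\ge ck^2$ for all $k$.}

\smallskip\noindent{\it Proof.} Use the occupation number basis, multiplied by $(-1)^{N_b}$. The off-diagonal elements of $H(0)$ are then nonpositive. Each $\mathcal T_\alpha$ permutes the basis and fixes the vacuum. If $|\Phi|$ is the vector of absolute values of the components of $\Phi$, it follows that
\begin{equation}
\langle\Phi,H(k)\Phi\rangle\ge\langle|\Phi|,H(0)|\Phi|\rangle+2t\,|\Phi_{\rm vac}|^2\sum_\alpha(1-\cos k_\alpha).
\label{dia}
\end{equation}
In particular $E(k)\ge E_0$.

We claim that the spectrum of $H(k)$ below $E_0+\omega_0$ is discrete. Put $\mathbf b\Phi=(b_y\Phi)_{y\in\mathbb Z^d}$. The commutation relations give
\[
\mathbf bH(k)\Phi=(\tilde H+\omega_0)\mathbf b\Phi+\omega_0\,g\otimes\Phi .
\]
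The operator $\tilde H$ changes $y$ by at most one step, and a Fourier transform in $y$ decomposes it into the operators $H(k-q)$. So $\tilde H\ge E_0$, and its commutator with $|y|$ is bounded. Suppose that $E<E_0+\omega_0$ lies in the essential spectrum. Take orthonormal vectors $\Phi_i$ whose spectral supports shrink to $E$. As $N_b\le C(H(k)+C)$, their mean phonon numbers are bounded and $\mathbf b(H(k)-E)\Phi_i\to0$. Thus
\[
\mathbf b\Phi_i=-\omega_0(\tilde H+\omega_0-E)^{-1}(g\otimes\Phi_i)+o(1).
\]
The commutator bound now gives $\limsup_i\sum_{|y|>r}\|b_y\Phi_i\|^2\le C/r^2$. For a large fixed $r$, at least half the weight of $\Phi_i$ therefore lies, for all large $i$, on states with at most $r$ phonons, all in $|y|\le r$. These states span a finite-dimensional space, which contradicts orthonormality. This proves the claim.

For $g\ne0$ the matrix $H(0)$ is irreducible, since any phonon can be shifted to the support of $g$ and removed. By the Perron-Frobenius argument its ground state $\phi_0$ is unique and strictly positive. For $g=0$ the unique ground state is the vacuum. In both cases $\phi_{0,\rm vac}>0$.

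Analytic perturbation theory and cubic symmetry give an analytic eigenvector $\phi(k)$ near $k=0$ and the stated expansion. Equation (\ref{dia}) gives $D\ge t\phi_{0,\rm vac}^2>0$. If $E(k)=E_0$ for some $k\ne0$, there would be an eigenvector $\Phi$. Equation (\ref{dia}) would then force both $|\Phi|=\phi_0$ and $\Phi_{\rm vac}=0$, which is impossible. Continuity of $E(k)$ completes the proof. $\square$

\medskip
Thus $1/(2D)$ is the exact polaron mass, and $D=t$ for $g=0$. We also need the cost of confining the polaron. Let $\lambda_d$ be the lowest Dirichlet eigenvalue of the ball of unit volume in $\mathbb R^d$, so that $\lambda_3=\pi^2(4\pi/3)^{2/3}$. The Faber-Krahn inequality states that $\|\nabla\zeta\|^2\ge\lambda_dV^{-2/d}\|\zeta\|^2$ for every $\zeta\in H^1(\mathbb R^d)$ that vanishes outside a set of measure $V$.

\medskip\noindent{\bf Lemma 3.} {\it Fix $M>0$. For every finite $\cP\subset\mathbb Z^d$, as operators on $\ell^2(\mathbb Z^d)$,
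\begin{equation}
(1-\delta)[E(k)-E_0]+K\,1_{x\notin\cP}\ \ge\ w(\cP)\equiv\min\{(1-C\delta)D\lambda_d|\cP|^{-2/d},\,MR^{-2}\},
\end{equation}
where $C$ may depend on $M$.}

\smallskip\noindent{\it Proof.} Let $\psi$ be normalized, with expectation value at most $MR^{-2}$. Its weight outside $\cP$ is then at most $4M\delta^3$, and $\langle k^2\rangle\le CR^{-2}$ by Lemma 2. Let $\tilde\psi$ equal $\psi(x)$ on each cube $x+[0,1)^d$, and let $\Omega$ be the union of these cubes for $x\in\cP$. For $r\in\mathbb R^d$ define
\[
\xi(r)=\int_{k^2\le\delta}e^{ikr}\hat\psi(k)\,\frac{d^dk}{(2\pi)^d}.
\]
Lemma 2 gives $\langle E(k)-E_0\rangle\ge(1-C\delta)D\|\nabla\xi\|^2$. Parseval's identity on each shifted lattice $z+\mathbb Z^d$, integrated over $z\in[0,1)^d$, gives
\[
\|\xi-\tilde\psi\|^2\le(d+\delta^{-1})\langle k^2\rangle\le C\delta^3 .
\]
Hence $\int_{\Omega^c}|\xi|^2\le C\delta^3$ and $\int_\Omega|\xi|^2\ge1-C\delta$.

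Put $\zeta=(|\xi|-\delta|\cP|^{-1/2})_+$. By Chebyshev's inequality on $\Omega^c$, it vanishes outside a set of measure $(1+C\delta)|\cP|$. Also $\|\zeta\|\ge1-C\delta$ and $\|\nabla\zeta\|\le\|\nabla\xi\|$. The Faber-Krahn inequality for $\zeta$ proves the claim. $\square$

\medskip
We can now evaluate the partition function. The free energy of one carrier, with its translational term $-T\ln|\Lambda|$ removed, is $F=-T\ln[Z_1/(|\Lambda|Z_0)]$.

\medskip\noindent{\bf Theorem 1.} {\it In the regime (\ref{regime}), uniformly over all $\Lambda$ of side at least $1/\epsilon$,
\begin{equation}
F=E_0+\frac{d+2}{2}\,p\,v\,[1+O(\delta)],\qquad v=\Big(\frac{2D\lambda_d}{d\,p}\Big)^{d/(d+2)} .
\label{thm1}
\end{equation}}

\noindent{\it Proof.} The main term is
\begin{equation}
F_*\equiv\frac{d+2}{2}\,pv=\min_{V>0}\,[D\lambda_dV^{-2/d}+pV],
\label{var}
\end{equation}
and the minimum is attained at $V=v$. Since $a\epsilon\le p\le C\epsilon$, the volume $v$ is of order $R^d$ and $F_*$ is of order $R^{-2}$. Errors $O(\delta R^{-2})$ are therefore allowed. For a set $X$, let $X^+$ be the set of oscillators coupled to its sites. Let $H_c^X$ be $H_c$ with the carrier confined to $X$ and only these oscillators kept. All other oscillators are free when the carrier is so confined.

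{\it Lower bound.} Let $A$ be a cube of blocks whose side $L$ lies between $R/\delta$ and $2R/\delta$. Let $H^A$ be $H$ with the carrier confined to $A$. Choose a real function $\chi$ supported in $A$, with $\|\chi\|=1$ and $\langle\chi,-\Delta\chi\rangle\le C/L^2$. Its translates satisfy $\sum_z\chi_z^2=1$. Only the hopping fails to commute with them, so
\[
\sum_{z\in\Lambda}\chi_zH\chi_z\le H+C/L^2 .
\]
The left side is the compression of $\bigoplus_zH^{A+z}$ by the isometry $\Psi\mapsto(\chi_z\Psi)_z$. The min-max principle gives
\begin{equation}
Z_1\le|\Lambda|\,e^{\beta C/L^2}\,\Tr e^{-\beta H^A}.
\label{ims}
\end{equation}
In both $H^A$ and $Z_0$ we now replace $H_s(\Lambda)$ by $\sum_{B\subset A}H_s(B)+H_s(\Lambda\setminus A)$. This costs at most $C\epsilon L^d/\ell\le C\delta R^{-2}$. The spins outside $A$ and the oscillators outside $A^+$ then cancel in the ratio.

A state for $H_c^A$ may be viewed as a state on $\mathbb Z^d$ with the other oscillators in their vacuum. The Lee-Low-Pines transformation preserves its support in $x$ and commutes with $Q$ and with the $j_B$. In the transformed frame $H_c\ge E(k)$, an observation used for scalar potentials in Ref.~\cite{ls}. Applying Lemma 2, Lemma 1(i), Lemma 1(ii) and Lemma 3 in turn, we find
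\begin{eqnarray}
H_c^A-E_0+UQ&\ge&(1-\delta)[E(k)-E_0]+c\delta(-\Delta)+UQ\nonumber\\
&\ge&(1-\delta)[E(k)-E_0]+u\bar Q\nonumber\\
&\ge&(1-\delta)[E(k)-E_0]+K\,1_{x\notin\cP}\ \ge\ w(\cP).
\label{chain}
\end{eqnarray}
Here $\cP\subset A$ is a function of the commuting operators $j_B$, and the last line holds in each of their joint eigenspaces. We choose $M$ so that $MR^{-2}\ge F_*$.

Completing the square in $b_y$ shows that the left side of Eq.~(\ref{chain}) is also at least $\omega_0N_b/2-C$. We combine the two bounds with weights $1-\eta$ and $\eta=\delta R^{-2}$:
\begin{equation}
H_c^A-E_0+UQ\ge w(\cP)+\eta\omega_0N_b/2-C\delta R^{-2}.
\end{equation}
The right side commutes with all $H_s(B)$, so the trace can be bounded factor by factor:
\begin{itemize}
\item The position and spin of the carrier give $2|A|$.
\item The oscillators give $(1-e^{-\beta\eta\omega_0/2})^{-|A^+|}\le2$, because $\beta\eta\ge\delta R^d$. Their factor in $Z_0$ is at least 1.
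\item An unpolarized block gives at most $Z_s(B)$, which is its factor in $Z_0$.
\item A polarized block gives at most $e^{C\beta\delta\epsilon n}\le Z_s(B)\,e^{-\beta(1-C\delta)pn}$, by Lemma 1(iii), Eq.~(\ref{block}) and $\beta\epsilon\ge1$.
\end{itemize}
There are $2^{|A|/n}$ choices of $\cP$, and $T\ln(4|A|\,2^{|A|/n})\le C\delta R^{-2}$. With Eqs.~(\ref{ims}) and (\ref{var}) we obtain
\[
F-E_0\ge\min_\cP\,[w(\cP)+(1-C\delta)p|\cP|]-C\delta R^{-2}\ge F_*-C\delta R^{-2}.
\]

{\it Upper bound.} We use the ferron trial state, dressed with phonons. Take the Dirichlet ground state of a ball of volume $v$, scale its maximum to 1, extend it by zero, and let $\psi$ be its restriction to $\mathbb Z^d$. Riemann sums show that $\|\psi\|^2$ is of order $R^d$ and that
\[
\langle\psi,-\Delta\psi\rangle=[\lambda_dv^{-2/d}+O(R^{-3})]\,\|\psi\|^2 .
\]
We have $|\Delta\psi|\le C/R$ on the $O(R^{d-1})$ sites next to the sphere, and $|\Delta\psi|\le C/R^2$ inside. Hence $\|\Delta\psi\|^2\le CR^{-3}\|\psi\|^2$.

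Normalize $\phi(k)$ by $\langle\phi_0,\phi(k)\rangle=1$ and set
\[
\Phi(k)=\phi_0+\sum_\alpha\sin k_\alpha\,\partial_\alpha\phi(0).
\]
Then $\|\Phi(k)\|\ge1$, and $\Phi(k)-\phi(k)=O(k^2)$ in the graph norm of $H(0)$ near $k=0$. It follows that
\[
\langle\Phi(k),[H(k)-E_0]\Phi(k)\rangle\le Dk^2+Ck^4
\]
near $k=0$, and hence for all $k$ after $C$ is enlarged. The state $\hat\psi(k)\Phi(k)$ therefore has energy at most $E_0+D\lambda_dv^{-2/d}+CR^{-3}$. In this state the carrier stays within one lattice step of the ball. Let $X$ be the union of the blocks that meet this region, so that $|X|=v[1+O(\ell/R)]$. Free oscillators have nonnegative energy, so the ground energy of $H_c^X$ obeys the same upper bound.

Consider the subspace in which the carrier and the oscillators of $X^+$ are in the ground state of $H_c^X$, the carrier spin and all core spins in $X$ point up, and everything else is arbitrary. On it $Q=0$ and $H_s(X)=0$. Disjoint translates of $X$ give at least $c|\Lambda|/R^d$ mutually orthogonal subspaces of this kind. By the Peierls-Bogoliubov inequality, $Z_1$ is at least the sum of the partition functions of $H$ compressed to them.

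Compared with $Z_0$, each of these lacks the trace over the spins in $X$ and over the oscillators in $X^+$. By Eq.~(\ref{block}) the spins cost a free energy $|X|[p+O(\epsilon/\ell)]$, boundary bonds included. The oscillators cost at most $T\ln2$. Since $T\ln(CR^d)\le C\delta R^{-2}$, we get $F\le E_0+F_*+C\delta R^{-2}$. $\square$

\medskip
The bounds are uniform as $T\to0$, so they also give the ground state energy of a carrier in the quantum antiferromagnet. In three dimensions Eq.~(\ref{thm1}) reads
\begin{equation}
F-E_0=\frac{5\pi}{3}(\pi D)^{3/5}(2p)^{2/5}\,[1+O(\delta)].
\end{equation}
The trial energy of Kagan, Khomskii and Mostovoy \cite{kkm} has this form, with the bare $t$ in place of $D$ and the classical N\'eel value $6JS^2$ in place of $p$. Theorem 1 identifies the correct constants. It also shows that no canting, spin texture or entanglement of spins with phonons can lower the leading term.

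The same method allows us to vary the carrier concentration, which a two-site model cannot do. Let $g=0$ and define
\begin{equation}
f(\rho)=-\lim_{|\Lambda|\to\infty,\ N/|\Lambda|\to\rho}\frac{T}{|\Lambda|}\ln\frac{Z_N}{Z_0}.
\end{equation}
The energy density of a spinless continuum Fermi gas is $e_F(\rho)=t\kappa_d\rho^{1+2/d}$. Here $\kappa_d=4\pi^2d/[(d+2)V_d^{2/d}]$, and $V_d$ is the volume of the ball of unit radius.

\medskip\noindent{\bf Theorem 2.} {\it Let $g=0$ and $0<\rho\le a^{-1}\epsilon^{d/(d+2)}$. In the regime (\ref{regime}),
\begin{equation}
f(\rho)=m\,[\,e_F(\rho/m)+p\,]+O(\delta\epsilon),\qquad
m=\min\Big(1,\frac{\rho}{\rho_c}\Big),\quad \rho_c=\Big(\frac{d\,p}{2t\kappa_d}\Big)^{d/(d+2)} .
\label{thm2}
\end{equation}
The result is unchanged by an on-site Hubbard repulsion of any strength.}

\smallskip\noindent{\it Proof.} For the upper bound, saturate the core spins in a cube of volume $m|\Lambda|+o(|\Lambda|)$ and fill its lowest $N$ levels with spin-up carriers. Leave the other spins in equilibrium. The Hund and Hubbard terms vanish, and boundary terms are $o(|\Lambda|)$. Since $2-2\cos k_\alpha\le k_\alpha^2$, this gives $f\le m[e_F(\rho/m)+p]$.

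For the lower bound we drop the repulsion. The thermodynamic limit exists because the interactions have finite range, so we may assume that $\Lambda$ is tiled by blocks. We remove the exchange bonds between blocks, at a cost $C\epsilon|\Lambda|/\ell$. Equation (\ref{key}) is an operator inequality for one carrier together with all the core spins. It can therefore be summed over the carriers and restricted to antisymmetric states. Omitting the free oscillators, we get
\begin{equation}
H\ge\sum_{i=1}^N\big[(1-\delta)t(-\Delta_i)+u\bar Q_i\big]+\sum_BH_s(B)-C\delta\epsilon|\Lambda| .
\end{equation}
The right side conserves every $j_B$, so we fix $\cP$. On unpolarized blocks we replace $u\bar Q_B$ by $K$. Their spins then decouple and give at most $Z_s(B)$ each. On polarized blocks we replace $H_s(B)$ by $-C\delta\epsilon n$ and split the states into spin multiplets. The remaining Hamiltonian $H'$ is linear in each $\vec S_B$.

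We now use the Berezin-Lieb inequality \cite{lieb}. The coherent states of a spin $j$ obey
\[
(2j+1)\int|\vec e\,\rangle\langle\vec e\,|\,d\vec e=1,\qquad
(2j+1)\int(j+1)\,\vec e\;|\vec e\,\rangle\langle\vec e\,|\,d\vec e=\vec S,
\]
where $d\vec e$ is the normalized measure on the unit sphere. So $H'$ is an isometric compression of the direct integral of the fermion Hamiltonians $H'(\vec e\,)$ obtained by substituting $(j_B+1)\vec e_B$ for $\vec S_B$. Jensen's inequality in an eigenbasis of $H'$ bounds $\Tr e^{-\beta H'}$ by $\prod_B(2j_B+1)$ times the average of $\Tr e^{-\beta H'(\vec e\,)}$. Summed over the multiplets, the prefactors give at most $e^{C\delta|\Lambda|}$, by Lemma 1(iii).

The Hamiltonian $H'(\vec e\,)$ describes independent fermions. Let $\Gamma$ be the one-particle projector on states that lie in a polarized block $B$ and have spin along $\vec e_B$. After the substitution, Eq.~(\ref{qbar}) has the eigenvalues $[S\mp(j_B+1)/n]/(2S+1)$. These are at least $-1/n$ and $1/4$ respectively. The one-particle operator thus satisfies
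\[
h_1\ge(1-\delta)t(-\Delta)+K(1-\Gamma)-u/n .
\]

The last step adapts the Li-Yau argument \cite{ly,flu}. Put $\mu=e_F'(\rho/m)$, which is of order $R^{-2}$, and $G=[\mu+(1-\delta)t\Delta]_+$. Since $0\le G\le\mu$, the Cauchy-Schwarz inequality gives
\[
G\le(1+\delta)\Gamma G\Gamma+(1+\delta^{-1})\mu(1-\Gamma).
\]
As $K\ge(1+\delta^{-1})\mu$, we obtain $h_1\ge\mu-u/n-(1+\delta)\Gamma G\Gamma$. By the Pauli principle, every $N$-particle energy is then at least
\[
N(\mu-u/n)-(1+\delta)\Tr\Gamma G\Gamma .
\]
The projector $\Gamma$ has rank one on each site of $\cP$, so $\Tr\Gamma G\Gamma=|\cP|\,G(x,x)$. For $|\Lambda|\to\infty$ we have $G(x,x)=P[1+O(\delta)]$, where
\[
P=\int_{\mathbb R^d}(\mu-tk^2)_+\frac{d^dk}{(2\pi)^d}=\frac{\mu\rho}{m}-e_F(\rho/m)=\frac2d\,e_F(\rho/m)
\]
is the Fermi pressure. It obeys $p\le P\le C\epsilon$, with $P=p$ whenever $m<1$.

We have $Nu/n\le C\delta\epsilon|\Lambda|$. The number $\binom{2|\Lambda|}{N}$ of fermion states and the number $2^{|\Lambda|/n}$ of sets $\cP$ are both at most $e^{C\delta|\Lambda|}$. Dividing by $Z_0$ and using Eq.~(\ref{block}), we find
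\[
f\ge\mu\rho+\min_{0\le s\le1}(p-P)s-C\delta\epsilon=\mu\rho+m(p-P)-C\delta\epsilon ,
\]
where $s=|\cP|/|\Lambda|$. Since $\mu\rho-mP=m\,e_F(\rho/m)$, this is the required bound. $\square$

\medskip
For $\rho<\rho_c$ the leading term of Eq.~(\ref{thm2}) is $\frac{d+2}{2}\,p\rho/\rho_c$. It is linear in $\rho$, which is the thermodynamic signature of coexistence between the undoped magnet and a saturated metal of density $\rho_c$. Per carrier it equals $F_*$ with $D\lambda_d$ replaced by $t\kappa_d$. Since $\kappa_3\approx9.1$ while $\lambda_3\approx25.6$, carriers in a rigid lattice gain by sharing a droplet.

We turn to the heat capacity. The asymptotic formulas cannot simply be differentiated, so we take a second difference with the step $\Theta=\delta^{1/4}T$. For any free energy $\mathcal F$, with $C_V=-T\mathcal F''$,
\begin{eqnarray}
\bar C_V(T)&\equiv&-\frac{T}{\Theta^2}\,[\mathcal F(T+\Theta)-2\mathcal F(T)+\mathcal F(T-\Theta)]\nonumber\\
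&=&T\int_{T-\Theta}^{T+\Theta}\frac{\Theta-|T'-T|}{\Theta^2}\,\frac{C_V(T')}{T'}\,dT' .
\label{cbar}
\end{eqnarray}
This is the heat capacity averaged over a window whose relative width tends to zero. The choices $\mathcal F=F$ and $\mathcal F=f$ give the excess over the undoped crystal, per carrier and per site respectively.

Let $T\to0$ at fixed $J/T$ and $h/T$. Suppose that $p$ is positive and twice differentiable in $T$ at these ratios, as it is for $J=0$. Then $p'$ and $Tp''$ are the entropy and heat capacity per site of the undoped magnet. They depend only on the ratios, because $p$ is homogeneous of degree one. The error in Theorem 1 contributes $O(\delta^{1/2}v)$ to Eq.~(\ref{cbar}). Using $dF_*/dp=v$ and $v\propto p^{-d/(d+2)}$, we obtain for one carrier
\begin{equation}
\bar C_V=v\Big[\frac{d}{d+2}\,\frac{Tp'^2}{p}-Tp''+o(1)\Big].
\label{cgen}
\end{equation}
The first term is the heat absorbed as the droplet shrinks. The second removes the heat capacity of the spins frozen inside it.

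For $J=h=0$ we have $p=T\ln(2S+1)$, and the bracket equals $\frac{d}{d+2}\ln(2S+1)+O(\delta^{1/2})$. In three dimensions this gives
\begin{equation}
\bar C_V=\frac{4\pi}{5}\,[\ln(2S+1)]^{2/5}\Big(\frac{\pi D}{2T}\Big)^{3/5}[1+O(\delta^{1/2})].
\label{c3}
\end{equation}

At positive density, with $g=J=h=0$, the condition $\rho=\rho_c$ defines the temperature $T_*=2e_F(\rho)/[d\ln(2S+1)]$. The leading term of $f$ is linear in $T$ below $T_*$ and proportional to $T^{2/(d+2)}$ above it. Let $\rho\to0$ at fixed $T/T_*\ne1$. Theorem 2 and Eq.~(\ref{cbar}) give, per site,
\begin{equation}
\bar C_V\longrightarrow
\begin{cases}
0, & T<T_*,\\[4pt]
\dfrac{d}{d+2}\,\ln(2S+1)\,(T_*/T)^{d/(d+2)}, & T>T_* .
\end{cases}
\label{step}
\end{equation}
The height of the step depends only on $d$ and $S$. For $d=3$ and $S=\frac32$ it is $\frac35\ln4\approx0.83\,k_B$ per ion.

These results differ from the two-site picture of Ref.~\cite{msd}. In the regime of Eqs.~(\ref{cgen}) and (\ref{c3}) the heat capacity of the carrier is magnetic in origin, and it grows on cooling. The phonons change only its amplitude, through the factor $D^{d/(d+2)}$. This is true for large and small polarons alike, and $J_H$ drops out altogether. The importance of the quantum nature of the core spin, stressed in Ref.~\cite{msd}, does carry over: the amplitude is fixed by the entropy $\ln(2S+1)$.

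The scope of the results should be kept in mind. They are asymptotic, and the exponent in the error $\delta$ has not been optimized. The heat capacity is controlled as the average (\ref{cbar}), not pointwise. Theorem 2 excludes phonon-mediated interactions between carriers. The step in Eq.~(\ref{step}) belongs to the dilute limit, and we do not claim a true singularity at fixed $\rho$. Long-range Coulomb forces, which oppose phase separation \cite{per}, are not part of the model. Neither are Jahn-Teller coupling and the acoustic phonons responsible for the Debye term of real manganites.

In conclusion, we have determined the low-temperature free energy of the Anderson-Hasegawa-Holstein polaron on a lattice of any dimension. To leading order it depends only on the Holstein polaron's energy and mass and on the free energy needed to saturate the undoped magnet. The same block-spin inequality yields the dilute equation of state of the quantum DE model. The droplet and phase-separation pictures, so far supported by trial states and numerics, are thereby shown to give the exact leading free energy and the averaged heat capacity that follows from it.

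\end{document}
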